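# A short proof that the Product-Gap mechanism is strategyproof for three facilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Product-Gap mechanism opens $k$ facilities at $k$ reported points of the line, chosen with probability proportional to the product of their consecutive gaps. Jia proved that its approximation ratio is exactly $2k$ and that it is strategyproof exactly when $k\le3$. The proof for $k=3$ rests on about a hundred tabulated polynomial identities. We give a short, self-contained proof of the whole theorem that can be checked by hand. The main step combines a swap symmetry with concavity.

## 1. Introduction

There are $n\ge k\ge2$ agents with locations on the real line. We treat collections of points as multisets and write $S+x$ and $S-x$ for adding and removing a point. For $S=\{s_1\le\dots\le s_m\}$ put
$$W(S)=\prod_{j=1}^{m-1}(s_{j+1}-s_j),\qquad d(y,S)=\min_{s\in S}|y-s|.$$

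The **Product-Gap mechanism** $\mathrm{PG}_k$ selects a set $S$ of $k$ reports with probability proportional to $W(S)$ and opens facilities there. If all weights vanish, there are fewer than $k$ distinct reports, and it opens a facility at each of them.

An agent at $y$ pays $d(y,S)$. The social cost is the sum of the agents' costs, and $\mathrm{OPT}$ is its minimum over all placements of $k$ facilities. A mechanism is *strategyproof* if no agent can ever lower her expected cost by misreporting.

**Theorem (Jia [1]).**

1. *For every $k\ge2$, the expected social cost of $\mathrm{PG}_k$ is at most $2k\cdot\mathrm{OPT}$, and the factor $2k$ is tight.*
2. *$\mathrm{PG}_k$ is strategyproof for $k=2,3$, and for no $k\ge4$.*

*In particular, $\mathrm{PG}_3$ is a strategyproof $6$-approximation for three facilities.*

### Previous work

Lu, Sun, Wang and Zhu [4] gave a strategyproof $4$-approximation for two facilities and asked whether a constant ratio is possible for three. Ma and Peng [3] introduced $\mathrm{PG}_2$ independently of Jia and proved it strategyproof in all Ptolemaic spaces. Aziz, Mackenzie and Suzuki [2] obtained ratio $8$ for three facilities with a different mechanism, which first places one facility at a uniformly random report. Their incentive analysis conditions on that report and does not cover $\mathrm{PG}_3$.

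To my knowledge, the only previous proof of the theorem is in [1]. For $k=3$ it uses a deletion induction whose step is verified by tables of polynomial identities. For $k=4$ it uses an exact computation with integers of more than a hundred digits. Jia also analyzes mixtures of $\mathrm{PG}_2$ with the mechanism of [4]; that separate result is not treated here.

### What is new

The contribution is the proof, which assumes no outside result.

- **Three facilities (Sections 3 and 4).** We reduce strategyproofness to an inequality for a function of the misreport that depends on only five other reports. A swap symmetry shows that this function vanishes at those five reports. Interpolation between zeros and two short inequalities then replace the induction and all the tables.
- **The ratio $2k$ (Section 2).** One identity for deleting a point replaces the random-cut representation and the charging argument.
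- **Four facilities (Section 5).** The computation is replaced by the inequality $590^2<40\cdot8740$.

Several ideas are borrowed. The cross-multiplied incentive inequality and its grouping into small blocks appear in [1, 2, 3]. Lemma 1 is one of Jia's "shadow inequalities", with a new proof. Fact (W1) and the normalized distance $\omega$ below also appear in [2]. The regrouping by $(k+1)$-sets in Section 2 is standard in volume sampling [5] and is used for $k=2$ in [3]. The tight example, the remote agent in Section 5, and the shape of the four-facility counterexample come from [1].

## 2. The approximation ratio

Fix an optimal set of facilities, and let $o(x)$ be the distance from $x$ to it. We claim that every multiset $T$ of $k+1$ points satisfies
$$\sum_{x\in T}W(T-x)\,d(x,T-x)\;\le\;2k\,W(T)\;\le\;2k\sum_{x\in T}W(T-x)\,o(x).\tag{1}$$

By continuity, assume the points are distinct. Deleting a point either removes an end gap or replaces two gaps by their sum. Hence
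$$W(T-x)=W(T)\sum_{\text{gaps }g\text{ of }T\text{ adjacent to }x}\frac1g .$$
There are $2k$ adjacent pairs $(x,g)$, and each has $d(x,T-x)\le g$. This gives the first inequality. By pigeonhole, two consecutive points $x,x'$ of $T$ share a nearest optimal facility. Their gap is at most $o(x)+o(x')$, which gives the second.

Summing (1) over all sets $T$ of $k+1$ agents gives
$$\sum_{|S|=k}W(S)\sum_{x\notin S}d(x,S)\;\le\;2k\sum_{|S|=k}W(S)\sum_{x\notin S}o(x)\;\le\;2k\cdot\mathrm{OPT}\sum_{|S|=k}W(S).$$
This is the upper bound. If all weights vanish, the social cost is zero.

For tightness, put one agent at $0$ and $M$ agents at each of $1,\dots,k$, so that $0<\mathrm{OPT}\le1$. The sets that omit location $0$ have total weight $M^k$ and cost $1$. The other sets of positive weight have total weight $(2k-1)M^{k-1}$ and cost $M$. The expected cost is $2kM/(M+2k-1)$, which tends to $2k$. This proves part 1.

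## 3. Two inequalities

In Sections 3 and 4, $A$ always denotes a pair of points. We use three elementary facts.

**(W1) Shape.** For $A=\{a\le a'\}$, the function $z\mapsto W(A+z)$ equals $(z-a)(a'-z)$ on $[a,a']$ and $(a'-a)\,d(z,A)$ elsewhere. So it is concave on any interval $[x,x']$ with no point of $A$ in its interior. There it exceeds its chord by $(z-x)(x'-z)$ if $a\le x<x'\le a'$, and it is affine otherwise.

**(W2) Sliding.** Move a point $a$ of a triple $F$ to a position $p$, toward but not beyond the next point $a'$ of $F$. Then
$$W(F-a+p)\ge\frac{|a'-p|}{|a'-a|}\,W(F),$$
because one gap shrinks by this factor and the other does not shrink. If $F$ has no point in that direction, then $W(F-a+p)\ge W(F)$.

**(W3) Four points.** Suppose the numbers $m_{ij}\ge0$, for $1\le i<j\le4$, do not decrease when the interval $[i,j]$ is enlarged. Then, term by term,
$$m_{12}m_{23}+m_{23}m_{34}+m_{12}m_{24}+m_{13}m_{34}\le2m_{14}m_{23}+2m_{13}m_{24}.$$

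The first lemma expresses negative correlation. Split six points into two triples, with probability proportional to the product of their weights. Then any two given points are at least as likely to be apart as together.

**Lemma 1.** *For every multiset $V$ of four points and all $p,r\in\mathbb R$,*
$$R(p,r):=\sum_{A\subset V}W(V-A+p)\,W(A+r)-\sum_{q\in V}W(V-q)\,W(\{p,q,r\})\;\ge\;0.$$

*Proof.* The function $R$ is symmetric in $p$ and $r$, and clearly $R(p,p)\ge0$. It vanishes when $r\in V$: the terms with $r\in A$ or $q=r$ are zero, and the term with $V-A=\{q,r\}$ cancels the term indexed by $q$. By continuity, assume the six points are distinct.

*Case 1: $p$ or $r$ is the largest or smallest of the six points.* By symmetry and reflection, assume $r$ is the largest. For $z\ge\max(V+p)$, the function $R(p,z)$ is affine in $z$ and starts from a nonnegative value. Its slope is
$$\sigma(p)=\sum_{A\subset V}W(V-A+p)\,W(A)-\sum_{q\in V}W(V-q)\,|p-q|.$$
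The function $\sigma$ vanishes on $V$, since $R(p,\cdot)\equiv0$ for $p\in V$. It is concave between consecutive points of $V$ by (W1). Beyond either end of $V$ it is affine, with outward slope
$$\sum_{A\subset V}W(V-A)W(A)-\sum_{q\in V}W(V-q).$$
This is nonnegative by (W3), applied to the distances in $V$. So $\sigma\ge0$ everywhere, and $R(p,r)\ge0$.

*Case 2: $\min V<p<r<\max V$.* Let $x<r<x'$ be the neighbors of $r$ in $V$, and let $s=\max(p,x)$. Define the *excess* of a function as its height at $r$ above its chord over $[x,x']$. Since $R(p,\cdot)$ vanishes at $x$ and $x'$, its excess is $R(p,r)$.

The excess of $W(\{p,q,\cdot\})$ is at most $(r-s)(x'-r)$ if $q\ge x'$, and at most $0$ if $q\le x$. For $p<x$ this is (W1). For $p>x$, the function is nonnegative and vanishes at $p$. Its chord over $[x,x']$ therefore lies above its chord over $[p,x']$, and we apply (W1) on $[p,x']$.

Applying (W1) also to each $W(A+\cdot)$, we get
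$$\frac{R(p,r)}{x'-r}\ge\sum_{q\in V,\ q\ge x'}\Big[(r-x)\sum_{a\in V,\ a\le x}W(V-q-a+p)-(r-s)\,W(V-q)\Big].$$
Each bracket is nonnegative by (W2) with $F=V-q$. If $p<x$, slide each of the two neighbors of $p$ to $p$; the two factors sum to $1$. If $p>x$, slide $x$ to $p$; the factor is at least $(r-p)/(r-x)$, since the next point of $F$, if any, lies beyond $r$. ∎

**Lemma 2.** *For every multiset $V$ of four points and every $p\in\mathbb R$,*
$$\sum_{q\in V}W(V-q)\,d(p,V-q)\,|q-p|\;\le\;\sum_{A\subset V}W(V-A+p)\,W(A+p).$$

*Proof.* Take $p=0$ and, by continuity, $0\notin V$. Put
$$\omega(u,v)=1-\frac{\min(|u|,|v|)}{\max(|u|,|v|)}\in[0,1].$$
This satisfies the triangle inequality, because $1-\omega(u,w)\ge(1-\omega(u,v))(1-\omega(v,w))$.

Give each pair $A$ the *value* $W(A+0)/\prod_{v\in A}|v|$, and each triple $F$ the value $W(F)\,d(0,F)/\prod_{v\in F}|v|$. Directly from the definitions, the values are:

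| Points | Value |
|---|---|
| $u,v$ of the same sign | $\omega(u,v)$ |
| $u,v$ of opposite signs | $1$ |
| $u,v,w$ of the same sign, $\lvert u\rvert\le\lvert v\rvert\le\lvert w\rvert$ | $\omega(u,v)\,\omega(v,w)$ |
| $u$ opposite in sign to $v,w$, and $\lvert v\rvert\le\lvert w\rvert$ | $(2-\omega(u,v))\,\omega(v,w)$ |

Divide the claim by $\prod_{v\in V}|v|$. The left side becomes the sum of the four triple values. The right side becomes twice the sum, over the three pairings of $V$, of the product of the two pair values. Number the points $1,2,3,4$, in order of increasing absolute value within each sign.

*All four have the same sign.* The claim follows from (W3) with $m_{ij}=\omega_{ij}$.

*Points $1,2,3$ have one sign and $4$ has the other.* Since $\omega_{13}\ge\omega_{23}$, the right side minus the left side is
$$\omega_{14}(\omega_{12}+\omega_{13})+\omega_{24}\omega_{23}-\omega_{12}\omega_{23}\;\ge\;(\omega_{14}+\omega_{24}-\omega_{12})\,\omega_{23}\;\ge\;0.$$

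*Points $1,2$ have one sign and $3,4$ have the other.* The left side is
$$(4-\omega_{13}-\omega_{23})\,\omega_{34}+(4-\omega_{13}-\omega_{14})\,\omega_{12}\;\le\;(4-\omega_{12})\,\omega_{34}+(4-\omega_{34})\,\omega_{12}.$$
The right side is $4+2\omega_{12}\omega_{34}$, which exceeds this bound by $4(1-\omega_{12})(1-\omega_{34})\ge0$. ∎

## 4. Strategyproofness for three facilities

### Reduction to five points

For a multiset $U$ of five points, define
$$f_y(z)=f^U_y(z)=\sum_{A\subset U}W(U-A)\,W(A+z)\,\big[d(y,A+z)-d(y,U-A)\big].$$

**Proposition 3.** *For all $U$, $y$ and $r$, we have $f_y(r)\ge f_y(y)$.*

We first deduce that $\mathrm{PG}_3$ is strategyproof. Let an agent at $y$ consider reporting $r$, and let $O$ be the multiset of other reports. With $F$ ranging over triples and $A$ over pairs in $O$, put
$$Z=\sum_FW(F),\qquad B=\sum_FW(F)\,d(y,F),$$
$$S_z=\sum_AW(A+z),\qquad T=\sum_AW(A+r)\,d(y,A+r).$$
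If $Z=0$, truthful reporting always opens a facility at $y$. Otherwise her expected cost is $B/(Z+S_y)$ if she is truthful, and $(B+T)/(Z+S_r)$ if she reports $r$. Cross-multiply and discard the term $TS_y\ge0$. It then suffices to show that
$$\Psi:=ZT-B(S_r-S_y)=\sum_{F,A}W(F)\Big(W(A+r)\big[d(y,A+r)-d(y,F)\big]+W(A+y)\,d(y,F)\Big)$$
is nonnegative.

The weight $W$ vanishes when a point is repeated. So summing the same summand over all ordered $5$-tuples from $O$, with two fixed positions forming $A$ and the other three forming $F$, gives $2!\,3!\,\Psi$. Adding over the ten choices of the two positions gives
$$120\,\Psi=\sum_{U\in O^5}\big[f^U_y(r)-f^U_y(y)\big]\ge0 .$$

### Proof of Proposition 3

Every term of $f_y(y)$ is nonpositive, so $f_y(y)\le0$. The key observation is that
$$f_y(u)=0\qquad\text{for every }u\in U\text{ and every }y.\tag{2}$$
Indeed, the terms with $u\in A$ vanish. The others cancel in pairs under $A\leftrightarrow U-u-A$, which swaps the two triples $A+u$ and $U-A$.

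By reflection and translation, assume $y=0<r$.

#### Step 1: no point of $U$ lies strictly between $y$ and $r$

By continuity (move $y$ slightly toward $r$), assume $0\notin U$. Let $b\ge r$ be the smallest positive point of $U$, with $b=\infty$ if there is none. Write $w_A(z)=W(A+z)$. For $0<z\le b$,
$$g(z):=\frac{f_0(z)-f_0(0)}{z}=\sum_{A\subset U}W(U-A)\Big[\psi_A(z)-d(0,U-A)\,\frac{w_A(z)-w_A(0)}z\Big],$$
where $\psi_A(z)=w_A(z)\min\{1,\,d(0,A)/z\}$. Extend $g$ and $\psi_A$ continuously to $z=0$. We must show $g(r)\ge0$.

*First, $g(0)\ge0$.* At $z=0$ the bracket is $w_A(0)-d(0,U-A)\,w_A'(0)$. Let $p$ be a point of $U$ nearest to $0$, let $\rho=|p|$, and let $V=U-p$.

- If $A\subset V$, the bracket is $w_A(0)-\rho\,w_A'(0)$. This is at least $w_A(-\rho)$, since $w_A$ is concave on $[-\rho,\rho]$.
- If $A=\{p,q\}$, then (W1) gives $w_A(0)\ge\rho(|q|-\rho)$ and $w_A'(0)=-\operatorname{sign}(p)\,(|q|-\rho)$.

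So if $p=\rho$, every bracket is nonnegative. If $p=-\rho$, the bracket of $A\subset V$ is at least $W(A+p)$, and the bracket of $\{p,q\}$ is at least
$$-\big(d(0,V-q)-\rho\big)\big(|q|-\rho\big)\;\ge\;-d(p,V-q)\,|q-p|.$$
Lemma 2 then gives $g(0)\ge0$.

*Second, the slope $(g(z)-g(0))/z$ is nonincreasing on $(0,b]$.* Each quotient $(w_A(z)-w_A(0))/z$ is affine by (W1), so it suffices to check this property for each $\psi_A$. Let $\delta=d(0,A)$. If $\delta\ge b$, then $\psi_A=w_A$ is concave. Otherwise $-\delta\in A$, and $w_A(z)=(z+\delta)\ell(z)$ with $\ell$ affine, nonnegative and nonincreasing on $[0,b]$. Then
$$\psi_A(z)=\delta\,\ell(z)+z\cdot\ell(z)\min\{1,\delta^2/z^2\}.\tag{3}$$
This is an affine function plus $z$ times a nonincreasing function, as required.

If $b<\infty$, then $g(b)=-f_0(0)/b\ge0$ by (2). The two facts above now give
$$g(r)\ge(1-r/b)\,g(0)+(r/b)\,g(b)\ge0.$$
If $b=\infty$, every $w_A$ is affine on $[0,\infty)$ and every $\ell$ is constant, so (3) gives $g(r)\ge g(0)\ge0$. This completes Step 1.

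Step 1 applies to any true location. Together with (2), it shows that
$$f_p(r)\ge0\quad\text{if }p\in U,\ p<r,\text{ and no point of }U\text{ lies in }(p,r).\tag{4}$$

#### Step 2: some point of $U$ lies in $(0,r)$

Let $p$ and $c$ be the nearest and second nearest points of $U$ to $0$, and let $H=U-p-c$. Put
$$\rho_1=|p|\;\le\;\rho_2=|c|\;\le\;\rho_3=d(0,H).$$

**Case (a): $r\le\rho_2$.** Then $p$ is the only point of $U$ in $(0,r)$. Compare the brackets in $f_0(r)$ and $f_p(r)$. If $p\notin A$, they are $r-p\ge d(p,A+r)$. If $p\in A$, they are $p-d(0,U-A)\ge-d(p,U-A)$. Hence $f_0(r)\ge f_p(r)\ge0\ge f_0(0)$, by (4).

From now on $r>\rho_2$. Group the ten weights $W(U-A)W(A+z)$ according to which of $p,c$ belong to $A$, and call the four totals $\pi_\emptyset(z),\pi_p(z),\pi_c(z),\pi_{pc}(z)$. We omit the argument when $z=r$.

Lemma 1 says that the pairs $A$ containing a given point of $U$ carry at most half of the total weight. Applying it to $p$ and to $c$ gives
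$$|\pi_c(z)-\pi_p(z)|\le\pi_\emptyset(z)-\pi_{pc}(z)\qquad\text{for all }z.\tag{5}$$
Reading off the distances in each group gives
$$f_0(r)\ge(\rho_2-\rho_1)(\pi_c-\pi_p)+\big(\min(r,\rho_3)-\rho_1\big)\pi_\emptyset-(\rho_3-\rho_1)\pi_{pc}.\tag{6}$$
By (5), this implies
$$f_0(r)\ge\big(\min(r,\rho_3)-\rho_2\big)\pi_\emptyset-(\rho_3-\rho_2)\pi_{pc}.\tag{7}$$

**Case (b): $r\ge\rho_3$.** By (7) and (5), $f_0(r)\ge(\rho_3-\rho_2)(\pi_\emptyset-\pi_{pc})\ge0$.

It remains to treat $\rho_2<r<\rho_3$. Put $\gamma=W(H)\,|p-c|$, so that $\pi_{pc}(z)=\gamma\,d(z,\{p,c\})$ for $|z|\ge\rho_2$. By (W1) and (5),
$$\pi_\emptyset(\cdot)\text{ is concave on }[-\rho_3,\rho_3],\qquad\pi_\emptyset(\pm\rho_3)\ge\gamma\,d(\pm\rho_3,\{p,c\}).\tag{8}$$

**Case (c): $\rho_2<r<\rho_3$ and $c>0$.** Here $\pi_{pc}=\gamma(r-\rho_2)$, and (8) gives $\pi_\emptyset\ge\gamma(\rho_3-\rho_2)$. So $f_0(r)\ge0$ by (7).

**Case (d): $\rho_2<r<\rho_3$ and $c\le0$.** Now $c=-\rho_2$, and $p=\rho_1$ is the only point of $U$ in $(0,r)$. We again compare with $f_p(r)$. Put
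$$\mu=\min(\rho_1+\rho_2,\ r-\rho_1),\qquad X=(r-\rho_1)\pi_\emptyset-(\rho_3-\rho_1)\pi_{pc}.$$
We have $d(p,\{c,r\})=\mu$ and $d(p,H)\ge\rho_3-\rho_1\ge\mu$. Using (4) and reading off the distances from $p$ in each group,
$$0\le f_p(r)\le\mu(\pi_c-\pi_p)+X.$$
Let $\lambda=(\rho_2-\rho_1)/\mu\ge0$. Then (6) gives
$$f_0(r)\ge\lambda\mu(\pi_c-\pi_p)+X\ge(1-\lambda)X,\qquad\text{where }0\le1-\lambda\le\frac{2\rho_1}{\rho_1+\rho_2}.$$

The lower bounds in (8) are $\gamma(\rho_3-\rho_2)$ at $-\rho_3$ and the larger value $\gamma(\rho_3-\rho_1)$ at $\rho_3$. Since $r>0$, concavity shows that $\pi_\emptyset$ is at least their average. Also $\pi_{pc}=\gamma(r-\rho_1)$. Therefore
$$X=(r-\rho_1)\big(\pi_\emptyset-\gamma(\rho_3-\rho_1)\big)\ge-\tfrac12\gamma(r-\rho_1)(\rho_2-\rho_1)\ge-\tfrac12\gamma\rho_2\rho_3 .$$
As $\gamma=(\rho_1+\rho_2)W(H)$, we conclude that
$$f_0(r)\ge-\rho_1\rho_2\rho_3\,W(H).$$
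The right side is exactly the term $A=\{p,c\}$ of $f_0(0)$, and the other terms of $f_0(0)$ are nonpositive. Hence $f_0(r)\ge f_0(0)$. ∎

## 5. Other numbers of facilities

**Lemma 4.** *If $\mathrm{PG}_{k+1}$ is strategyproof, then so is $\mathrm{PG}_k$.*

*Proof.* Fix a true location $y$, a misreport $r$, and the other reports $O$. If all $k$-subsets of $O$ have weight zero, truthful reporting costs nothing. Otherwise add an agent at $t$ and let $t\to\infty$. For large $t$, a set $S+t$ has weight $W(S)(t-\max S)$ and costs our agent $d(y,S)$. The sets without $t$ have bounded weight and cost. So under either report, her expected cost under $\mathrm{PG}_{k+1}$ converges to her expected cost under $\mathrm{PG}_k$ on the original profile. The incentive inequality passes to the limit. ∎

Thus $\mathrm{PG}_2$ is strategyproof. To finish the theorem it suffices to show that $\mathrm{PG}_4$ is not, since Lemma 4 then rules out every $k\ge4$.

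**A criterion for manipulation.** Let $Q$ be a multiset of reports outside $(-1,1)$. Summing over subsets $E$ of $Q$, put
$$L=\sum_{|E|=2}W(E+0),\qquad S=\sum_{|E|=3}W(E+0),\qquad B=\sum_{|E|=4}W(E)\,d(0,E).$$
We claim that $\mathrm{PG}_4$ is manipulable if $0<S^2<BL$. (Lemma 2 rules out the analogous inequality for three facilities.)

Let the strategic agent be at $0$, and let the other reports be $Q$ together with $K$ copies of $0$. Suppose she reports $h\in[0,1)$. Sets containing a report at $0$ cost her nothing, so her expected cost is
$$\frac{B+h\sum_{|E|=3}W(E+h)}{K\Big(S+\sum_{|E|=2}W(E+0+h)\Big)+C_h},$$
where $C_h$ does not depend on $K$. As $K\to\infty$, $K$ times this cost tends to
$$\frac{B+hS+O(h^2)}{S+hL+O(h^2)}=\frac BS+h\,\frac{S^2-BL}{S^2}+O(h^2).$$
So if $S^2<BL$, some small $h>0$ is strictly better than $h=0$ once $K$ is large.

**An instance.** Let $N$ be a large integer. Let $Q$ consist of $20$ agents at $1$ and a cluster with $N^j$ agents at $-1-N^{-j}$ for each $j=1,\dots,21$. The subsets of the cluster with one agent at each of the levels $j_1<\dots<j_m$ have total weight
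$$N^{j_m}\prod_{i<m}N^{j_i}\big(N^{-j_i}-N^{-j_{i+1}}\big)=N^{j_m}(1+o(1)).$$
So the total weight of the $m$-subsets of the cluster, divided by $N^{21}$, tends to $\binom{20}{m-1}$. For $m=1,2,3,4$ these limits are $1,20,190,1140$.

The cluster converges to $-1$, and a set of positive weight contains at most one agent at $1$. Hence
$$\frac L{N^{21}}\to20+20\cdot1=40,\qquad\frac S{N^{21}}\to190+20\cdot20=590,\qquad\frac B{N^{21}}\to1140+20\cdot2\cdot190=8740 .$$
Since $590^2=348100<349600=40\cdot8740$, we have $0<S^2<BL$ for large $N$. So $\mathrm{PG}_4$ is not strategyproof, and the theorem is proved. ∎
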